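# Persuading an audience of substitutes

Claude

*Autonomous unpublished manuscript*

**Abstract.** I characterize the sender's best equilibrium payoff in the multi-receiver cheap-talk model of Salcedo (2019) without assuming that her preferences are separable or anonymous, or that the receivers are alike. Each receiver has a highest attainable action. The value of cheap talk is the quasiconcave envelope of the sender's utility from those actions. For identical receivers, this extends Salcedo's formula to every strictly increasing function of the highest actions. The result requires that receivers be indifferent only between adjacent actions. Some such condition is necessary: without it, Salcedo's theorem is false for every size of excess audience, and the value need not be quasiconcave in the prior.

**Keywords** Cheap talk · Private messages · Heterogeneous receivers · Quasiconcave envelope

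**JEL classification** D83 · C72 · D72

---

A consultant with two free slots pitches to four clients. A manufacturer needs one distributor in each of several overlapping regions. A candidate needs a majority of the votes in a majority of the districts. In each case, some members of the audience can stand in for others. This paper determines how much an informed sender can gain from that fact when talk is cheap.

Take the consultant. She is good or bad with equal probability, and she knows which. Three small clients each offer a fee equal to the probability they assign to her being good. A large client offers four times that probability. If she says nothing, her two best offers are $2$ and $1/2$.

She can do better. She tells the large client nothing. If she is good, she says so to all three small clients. If she is bad, she makes the same claim to one of them, chosen at random. A small client who hears the claim offers $3/4$, so her two best offers are always $2$ and $3/4$. She has no use for a second offer of $3/4$, which makes the strategy credible. My results imply that this equilibrium is optimal for every strictly increasing way of valuing the two best offers.

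The idea of a random target audience is due to Salcedo (2019), whose model I use. He assumes that there are $n$ identical receivers, and that the sender's utility is the average of an increasing function of the $k$ highest actions. His main result (Theorem 5) states that her best equilibrium payoff is

$$v^*=\operatorname{att}_{k/n}\operatorname{env}_q v_0(\pi_0).\tag{1}$$

Here $\pi_0$ is the prior, $v_0$ is her payoff when all receivers hold a common belief, and $\operatorname{env}_q$ is the quasiconcave envelope. The operator $\operatorname{att}_{k/n}$ maximizes over the beliefs that she can always induce in $k$ of the $n$ receivers. He leaves more general environments open.

I remove separability, anonymity, and identical receivers together (Theorem 3). What I keep is an ordinal property: raising a receiver's action is useless to the sender exactly when suitable substitutes for him already act at least that high. With identical receivers, each receiver gets his own pivotal fraction in place of $k/n$, and (1) holds for every strictly increasing function of the $k$ highest actions (Corollary 4). With different receivers, the same preferences lead to a common floor on actions (Corollary 5).

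I do impose a condition that Salcedo does not: a receiver can be indifferent only between adjacent actions. It holds with two actions and with strictly concave utilities. It cannot be omitted, because (1) is false under its original hypotheses for every $0<k<n$ (Theorem 6). For $k\ge2$ the formula can be too low, and for $k=1$ it can be too high. I also find the best upper bound of the same form that survives arbitrary ties.

Section 4 works out two examples. Section 5 treats voting rules, gives a necessary and sufficient condition for (1) among rank-dependent preferences, and shows that a change of timing restores (1) with no restriction on ties.

Besides Salcedo (2019), the closest work is Lipnowski and Ravid (2020). They show that the value of cheap talk with one receiver and a state-independent sender is a quasiconcave envelope. I borrow their idea of degrading information until the sender is indifferent. Farrell and Gibbons (1989) and Goltsman and Pavlov (2011) compare public and private messages. Schnakenberg (2015, 2017) studies cheap talk to voting bodies, and Habu (2023) studies how a sender should group her audience. Arieli and Babichenko (2019) and Dughmi and Xu (2017) analyze private persuasion with commitment, including submodular objectives. My assumption on the sender is related to the axiom of Kreps (1979) on preference for flexibility, which also gives rise to a closure operator.

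## 1. Model

There is a sender (she) and a set $R=\{1,\dots,n\}$ of receivers (each he). The state $\theta$ lies in a compact metric space $\Theta$ and has common prior $\pi_0$. The sender observes $\theta$. She sends a public message $m_0$ and one private message to each receiver. Write $m_r$ for the pair of messages that $r$ sees. The receivers then observe a public sunspot $\omega$, which is uniform on $[0,1]$ and independent of everything else.

Each receiver chooses an action from a compact set $A\subset\mathbb R$ with at least two elements. The utilities $u_r(a_r,\theta)$ and $u_S(a_1,\dots,a_n)$ are continuous. The message spaces are uncountable compact metric spaces. This is Salcedo's game, except that the $u_r$ may differ.

Let $\mathrm{BR}_r(\pi)$ be the set of best responses of $r$ to a belief $\pi$. Let $b_r(\pi)$ and $\underline b_r(\pi)$ be its largest and smallest elements. An *equilibrium* consists of a communication strategy $\mu$, beliefs $\beta_r(m_r)$, and actions $\alpha_r(m_r,\omega)$, all measurable, such that:

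1. $\beta_r(m_r)$ is a conditional distribution of $\theta$ given $m_r$;
2. $\alpha_r(m_r,\omega)\in \mathrm{BR}_r(\beta_r(m_r))$ for every $m_r$ and $\omega$;
3. each $\mu(\cdot\mid\theta)$ is concentrated on the maximizers of $\int_0^1u_S(\alpha_1(m_1,\omega),\dots,\alpha_n(m_n,\omega))\,d\omega$.

The maximum in the third condition is the equilibrium payoff. Let $v^*$ be the supremum of equilibrium payoffs.

Beliefs carry the weak* topology. For an upper semicontinuous $v:\Delta\Theta\to\mathbb R$, the envelope $\operatorname{env}_qv$ is the function with upper level sets $\{\operatorname{env}_qv\ge s\}=\overline{\operatorname{co}}\{v\ge s\}$. For $\gamma\in(0,1]$, let

$$\operatorname{att}_\gamma v(\pi)=\max\Big\{v\Big(\frac{q\pi}{\int q\,d\pi}\Big)\ \Big|\ q:\Theta\to[\gamma,1]\text{ measurable}\Big\},$$

where $q\pi$ is the measure with density $q$ with respect to $\pi$. This is Salcedo's operator, in the form given by his Lemma 1. When receivers are identical, I drop the subscript $r$ and write $U(a)=u_S(a,\dots,a)$ and $v_0=U\circ b$.

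### 1.1. Substitutes and ties

**Assumption 1.** The function $u_S$ is nondecreasing. For each $r$ there is an upward-closed family $\mathcal D_r$ of subsets of $R\setminus\{r\}$ such that, for every profile $\mathbf a$ and every action $z>a_r$,

$$u_S(z,\mathbf a_{-r})=u_S(\mathbf a)\iff\{j\mid a_j\ge z\}\in\mathcal D_r.\tag{2}$$

Say that $T\subseteq R$ *covers* $r$ if $r\in T$ or $T\in\mathcal D_r$. It covers a coalition if it covers each member. The appendix shows that covering is transitive.

*Example 1.* Let $a_{[i]}$ be the $i$-th highest action. The sender has *top-$k$ preferences* if $u_S$ is a strictly increasing function of $(a_{[1]},\dots,a_{[k]})$. Then $\mathcal D_r$ consists of the sets of at least $k$ other receivers. Salcedo's separable preferences are a special case.

*Example 2.* There are possibly overlapping markets $R_i\subseteq R$, and $u_S$ is strictly increasing in the $k_i$ highest actions of each market $i$. Then $T\in\mathcal D_r$ when $|T\cap R_i|\ge k_i$ for every market that contains $r$.

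*Example 3.* Let $\nu$ be a nondecreasing submodular set function, and let $u_S(\mathbf a)=\int_{\min A}^{\max A}\nu(\{j\mid a_j\ge y\})\,dy$. Then $T\in\mathcal D_r$ when $\nu(T\cup\{r\})=\nu(T)$. With two actions, every nondecreasing submodular $u_S$ has this form up to a constant.

**Assumption 2.** For every $r$ and $\pi$, no element of $A$ lies strictly between $\underline b_r(\pi)$ and $b_r(\pi)$.

This holds if best responses are unique, if $|A|=2$, or if each $u_r(\cdot,\theta)$ is the restriction of a strictly concave function.

## 2. Attainable actions

Salcedo asks which beliefs can be induced in a fixed number of receivers. When receivers differ, the useful question is which actions can be induced in enough receivers to cover a coalition. All proofs are in the appendix.

Let $I=[\min A,\max A]$ and $e_r=\operatorname{env}_qb_r$. For $z\in I$, let $K_r(z)$ consist of the zero measure and the positive multiples of the beliefs with $e_r\ge z$.

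**Definition 1.** A coalition $C$ is *$z$-attainable at $\pi$* if there is a random target audience $T\subseteq C$, jointly distributed with $\theta\sim\pi$, such that:

1. $T$ always covers $C$;
2. $\Pr(\theta\in\cdot\,,\ r\in T)\in K_r(z)$ for every $r\in C$.

The *attainable action* $h_r(\pi)$ is the largest $z\in I$ such that $r$ belongs to a coalition that is $z$-attainable at $\pi$.

The second condition says that a receiver who learns that he is a target can be given further information after which he is always willing to choose $z$ or more. The definition involves no incentive constraint for the sender. If $\Theta$ and $A$ are finite, it is a linear feasibility problem for each $C$ and $z$.

**Lemma 1.** *Each $h_r$ is well defined and upper semicontinuous, takes values in $A$, and satisfies $h_r\ge e_r$. For every $z\in I$, the coalition $\{r\mid h_r(\pi)\ge z\}$ is $z$-attainable at $\pi$.*

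For identical receivers, one number per receiver determines $h_r$. For a nonempty coalition $C$, let

$$\gamma(C)=\min_T\ \max_{j\in C}\ \Pr(j\in T),$$

where the minimum is over random sets $T\subseteq C$ that always cover $C$. The *pivotal fraction* of $r$ is $\gamma_r=\min_{C\ni r}\gamma(C)$.

**Lemma 2.** *Suppose that receivers are identical and that the empty set covers none of them. Then $C$ is $z$-attainable at $\pi$ if and only if $\operatorname{att}_{\gamma(C)}e(\pi)\ge z$. Consequently, $h_r=\operatorname{att}_{\gamma_r}e$.*

## 3. The value of cheap talk

### 3.1. Sender-optimal equilibrium

Let $w(\pi)=u_S(h_1(\pi),\dots,h_n(\pi))$, and let $\underline w(\pi)=u_S(\underline b_1(\pi),\dots,\underline b_n(\pi))$ be the worst babbling payoff.

**Theorem 3.** *Under Assumptions 1 and 2,*

$$v^*=\operatorname{env}_qw(\pi_0),$$

*and every number in $[\underline w(\pi_0),v^*]$ is an equilibrium payoff. If only private messages are available, the best equilibrium payoff is $w(\pi_0)$.*

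The sender need not trade one receiver off against another in private. A single equilibrium pays her as if every receiver took his attainable action, and those actions depend on $u_S$ only through the covering relation. Trade-offs arise only in the choice of public message.

For the upper bound, I show that the receivers who actually get a high message must cover everyone who could get one. For the lower bound, I combine target audiences for different action levels. I then degrade each receiver's information so that he never exceeds his assigned level.

### 3.2. Dropping separability

**Corollary 4.** *Under Assumptions 1 and 2 and the hypotheses of Lemma 2,*

$$v^*=\operatorname{env}_q\big[u_S(\operatorname{att}_{\gamma_1}e,\dots,\operatorname{att}_{\gamma_n}e)\big](\pi_0).$$

*In particular, (1) holds for all top-$k$ preferences, and public messages are then unnecessary.*

**Corollary 5.** *Under top-$k$ preferences and Assumption 2, Theorem 3 applies with $h_r=\max\{e_r,z_k\}$. Here $z_k(\pi)$ is the largest $z$ for which there are measurable $q_r:\Theta\to[0,1]$ with*

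$$\sum_rq_r\ge k\qquad\text{and}\qquad q_r\pi\in K_r(z)\ \text{ for all }r.$$

Thus each receiver counts at the larger of two actions: the one he could be brought to on his own, and a floor that is common to the audience.

### 3.3. The role of the assumptions

*Example 4.* There are three identical receivers, $A=\{0,\frac12,1\}$, and $u_S$ is the mean of the two highest actions. The states $0$ and $1$ are equally likely. The three actions give a receiver utilities $0$, $\frac25-\theta$, and $\theta-\frac23$. Hence $\operatorname{env}_qv_0=\frac12$ whenever the probability of state $1$ is below $\frac23$. The highest attainable probability is $\frac35$, so the right side of (1) is $\frac12$.

Now let the sender say $H$ to two random receivers in state $1$, and to one in state $0$. The others hear $L$, believe $\frac13$, and choose $\frac12$. Those who hear $H$ believe $\frac23$ and are indifferent between $0$ and $1$. They choose $1$ if $\omega<\frac12$, and $0$ otherwise. Unused messages are read as $H$. Saying $H$ to zero, one, two, or three receivers pays $\frac12,\frac58,\frac58,\frac12$. So this is an equilibrium, and $v^*\ge\frac58$.

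The sender diversifies between a safe message and a risky one. This contradicts Step 3 of Salcedo's proof, which asserts that every equilibrium message profile leaves $k$ receivers able to reach the equilibrium payoff. The problem is general.

**Theorem 6.** *Let receivers be identical, and let $u_S$ be the mean of the $k$ highest actions, with $1\le k<n$. Do not impose Assumption 2.*

1. *In every environment, $v^*\le\operatorname{att}_{1/n}\operatorname{env}_qv_0(\pi_0)$. For every $\gamma\in(1/n,1]$, there is an environment with two states and three actions in which $v^*>\operatorname{att}_\gamma\operatorname{env}_qv_0(\pi_0)$.*
2. *If $k=1$, there is an environment with three states and four actions in which $v^*<\operatorname{att}_{1/n}\operatorname{env}_qv_0(\pi_0)$ and $v^*$ is not quasiconcave in the prior.*

Part 1 with $\gamma=k/n$ refutes (1) for $2\le k<n$. Part 2 refutes it for $k=1$. Part 2 also shows that, with arbitrary ties, $v^*$ is not the quasiconcave envelope of any function. The same obstacle appears if Assumption 1 is replaced by monotonicity, even for a submodular sender.

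**Proposition 7.** *Let $n=2$, $A=[0,1]$, and $u_S=\min\{a_1+a_2,1\}$. There is an environment with identical receivers and unique best responses in which $v^*$ is not quasiconcave in the prior.*

## 4. Examples

### 4.1. Unequal clients

Let $\Theta=\{0,1\}$, let $p\in(0,1)$ be the probability of state $1$, and let the sender have top-$k$ preferences. Client $r$ has utility $-(a_r-\kappa_r\theta)^2$, with $\kappa_r>0$ and $A=[0,\max_r\kappa_r]$. Then $e_r=\kappa_rp$.

In Corollary 5 it is best to take $q_r(1)=1$ whenever $\kappa_r\ge z$, and to make $q_r(0)$ as large as possible. So $z_k(p)$ is the largest $z>0$ with

$$\sum_r\min\Big\{1,\ \frac p{1-p}\cdot\frac{\max\{\kappa_r-z,0\}}z\Big\}\ge k.$$

Every $h_r$ is nondecreasing in $p$, so $w$ is quasiconcave and $v^*=w(\pi_0)$. The consultant has $\kappa=(4,1,1,1)$, $k=2$, and $p=\frac12$. This gives $z_k=\frac34$, as claimed in the introduction.

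### 4.2. Several markets

Suppose that the markets in Example 2 partition $R$, that $1\le k_i\le|R_i|$, and that receivers are identical. Covering is decided market by market, so $\gamma_r=k_i/|R_i|$ for $r\in R_i$. Corollary 4 gives the value however the sender aggregates the markets.

The outer envelope in Theorem 3 can matter. Let $A=\Theta=\{0,1\}$ and $u_S=a_1+a_2$. Suppose that receiver 1 is willing to choose $1$ exactly when $p\ge\frac23$, and receiver 2 exactly when $p\le\frac13$. Then $w(\frac12)=0$, while $\operatorname{env}_qw(\frac12)=1$. This is the mutual discipline of Farrell and Gibbons (1989).

## 5. Extensions

The lower bound in Theorem 3 uses only part of Assumption 1: monotonicity, transitivity of covering, and the implication from right to left in (2). The first two extensions exploit this.

### 5.1. Voting rules

Let $\mathcal W$ be a nonempty upward-closed family of nonempty winning coalitions. Let $u_S=U(\max_{C\in\mathcal W}\min_{r\in C}a_r)$, with $U$ continuous and strictly increasing. Define covering by letting $\mathcal D_r$ consist of the winning coalitions that exclude $r$.

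**Proposition 8.** *Under Assumption 2, $v^*=U(z)$, where $z$ is the largest level at which $R$ is attainable at $\pi_0$. With identical receivers, $v^*=\operatorname{att}_{\gamma(R)}\operatorname{env}_qv_0(\pi_0)$.*

For instance, suppose that there are $m$ districts with $d$ voters each, both numbers odd, and that the sender needs a majority in a majority of districts. By symmetry, $\gamma(R)=(m+1)(d+1)/(4md)$. In a large election she is as credible as if she needed a quarter of the votes.

### 5.2. Rank-dependent preferences

Let $A=[0,1]$, and let $u_S$ be a strictly increasing function of $(a_{[k_1]},\dots,a_{[k_J]})$, where $k_1<\dots<k_J=k$. This class includes every weighted average of order statistics. Put $k_{J+1}=n+1$.

**Proposition 9.** *Formula (1) holds for all state spaces, priors, and identical receivers with unique best responses if and only if*

$$\frac{k_j}{k_{j+1}-1}\ge\frac kn\qquad\text{for all }j\le J.\tag{3}$$

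So (1) holds for quantiles and trimmed means. It fails for the sum of the highest and lowest actions when $n\ge3$.

### 5.3. An earlier sunspot

Suppose that everyone, including the sender, sees the sunspot after the public message and before the private ones. Private messages must be optimal given $(m_0,\omega)$. The public message must maximize the expected continuation payoff.

**Proposition 10.** *With this timing, identical receivers, and top-$k$ preferences, (1) holds without Assumption 2.*

## 6. Closing remarks

The value of a random target audience does not rest on separability or symmetry. It is determined by who can stand in for whom. Ties that skip over an action introduce a second force, because they let the sender diversify across lotteries.

I do not have an exact formula for arbitrary ties under the original timing, or for arbitrary monotone preferences. Theorem 6 and Proposition 7 show that no quasiconcave envelope can provide one in either case. State-dependent motives and externalities among receivers also remain open.

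## A. Proofs

I use the following standard facts. The space $\Delta\Theta$ is compact and metrizable. The functions $b_r$ and $e_r$ are upper semicontinuous, and $\underline b_r$ is lower semicontinuous. The closed convex hull of a closed set of beliefs is the set of barycenters of distributions on it. If $\pi$ is the barycenter of $\tau$, there is a *splitting signal* whose posterior has distribution $\tau$ under the prior $\pi$ (see Kamenica and Gentzkow, 2011). It is obtained by disintegrating $\tau(d\beta)\beta(d\theta)$ with respect to $\theta$.

Each $K_r(z)$ is a convex cone, and $\{(\sigma,z)\mid\sigma\in K_r(z)\}$ is closed. If an event $E$ is determined by $m_r$ and $b_r(\beta_r)\ge z$ on $E$, then

$$\Pr(\theta\in\cdot\,,E)=\mathbb E[\mathbf 1_E\,\beta_r]\in K_r(z).\tag{4}$$

### A.1. Attainable actions

**Covering is transitive.** Let $\nu(T)$ be the sender's utility when $T$ chooses $\max A$ and the others choose $\min A$. By (2), $T$ covers $r$ if and only if $\nu(T\cup\{r\})=\nu(T)$. Suppose that $T$ covers $T'$ and $T'$ covers $r$. Add to $T$ the members of $T'$, one at a time, and then $r$. Since the families $\mathcal D_j$ are upward closed, $\nu$ never changes. By monotonicity, $\nu(T\cup\{r\})=\nu(T)$.

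**Proof of Lemma 1.** A coalition $C$ is $z$-attainable at $\pi$ if and only if there are nonnegative measures $\sigma_T$, indexed by the sets $T\subseteq C$ that cover $C$, with

$$\sum_T\sigma_T=\pi,\qquad\sum_{T\ni r}\sigma_T\in K_r(z)\quad\text{for all }r\in C.$$

So the set of such pairs $(\pi,z)$ is compact, and its section at each $z$ is convex. Attainability is preserved when $z$ is lowered. Taking $C=T=\{r\}$ shows that $\{r\}$ is $e_r(\pi)$-attainable. Hence $h_r$ is well defined, upper semicontinuous, and at least $e_r$. The cones $K_j(z)$ do not change when $z$ is rounded up to an element of $A$, so $h_r(\pi)\in A$.

The set $\{r\mid h_r(\pi)\ge z\}$ is the union of all $z$-attainable coalitions. It therefore suffices to show that $C\cup C'$ is $z$-attainable when $C$ and $C'$ are. Draw their targets $T$ and $T'$ independently given $\theta$, and use $T\cup(T'\setminus C)$. Each receiver is targeted on the same event as in one of the two original schemes. The new target covers $C$. It therefore covers $T'$, and by transitivity it covers $C'$. ∎

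**Proof of Lemma 2.** Write $\gamma=\gamma(C)$. It is positive because covering sets are nonempty. By the minimax theorem, there is $\lambda\in\Delta C$ with $\lambda(T)\ge\gamma$ for every $T\subseteq C$ that covers $C$.

If $C$ is $z$-attainable with target $T$, put $q(\theta)=\sum_j\lambda_j\Pr(j\in T\mid\theta)$. Then $q\in[\gamma,1]$, and $q\pi\in K(z)$ by convexity. So $\operatorname{att}_\gamma e(\pi)\ge z$.

Conversely, let $q\in[\gamma,1]$ satisfy $q\pi\in K(z)$. Independently of $\theta$, draw a covering set that contains each $j\in C$ with some probability $\rho_j\le\gamma$. Add each omitted $j\in C$ with probability $(q(\theta)-\rho_j)/(1-\rho_j)$. The enlarged set covers $C$ and contains each $j\in C$ with conditional probability $q(\theta)$.

The last claim follows because $\operatorname{att}_\gamma e$ is nonincreasing in $\gamma$. ∎

### A.2. The upper bound

Fix an equilibrium with payoff $s$, and let $\pi^{m_0}$ be the distribution of $\theta$ given the public message. Condition on $m_0$. For almost every $m_0$, beliefs are consistent with the prior $\pi^{m_0}$, the private messages sent pay $s$ almost surely, and no profile of private messages pays more. Call this a *private equilibrium at $\pi^{m_0}$*.

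The barycenter of $\pi^{m_0}$ is $\pi_0$. So the next lemma implies $s\le\operatorname{env}_qw(\pi_0)$.

**Lemma 11.** *Under Assumptions 1 and 2, a private equilibrium at $\pi$ pays at most $w(\pi)$.*

*Proof.* Fix $y\in A$ with $y<\max A$, and let $y^+=\inf\{a\in A\mid a>y\}$. Call a message to $r$ *$y$-high* if it leads him to an action above $y$ for a set of sunspots of positive measure. By Assumption 2, a $y$-high message never leads to an action below $y$.

Let $C$ be the set of receivers for whom some $y$-high message exists. Let $T\subseteq C$ be the random set of those who are sent one. I claim that $T$ covers $C$ at every optimal message profile.

Suppose that $T$ does not cover some $r\in C$. Then $r\notin T$, so his action is at most $y$ for almost every $\omega$. Switch his message to a $y$-high one. This weakly raises his action for almost every $\omega$. With positive probability it raises it to some $z>y$. For almost every such $\omega$, the other receivers with actions of at least $z$ form a subset of $T$. That subset is not in $\mathcal D_r$, so (2) gives a strict gain. This contradicts optimality and proves the claim.

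On the event $r\in T$ we have $b_r(\beta_r)\ge y^+$. By (4), $C$ is $y^+$-attainable at $\pi$. Thus $h_r(\pi)\ge y^+$ whenever $r$ has a $y$-high message.

Now suppose that some message leads $r$ above $h=h_r(\pi)\in A$ with positive probability. If $h^+>h$, take $y=h$. Otherwise, take $y\in A$ above $h$ and so close to it that the message is $y$-high. In both cases $h\ge y^+>h$, which is impossible. So after every message, $r$ chooses at most $h_r(\pi)$ for almost every $\omega$. Monotonicity of $u_S$ completes the proof. ∎

### A.3. The lower bound

The first lemma is the boundary argument of Lipnowski and Ravid (2020), in a form that I use at two different stages.

**Lemma 12.** *Let $F$ and $G$ be closed sets whose union is $\Delta\Theta$. If $\pi\in G\cap\overline{\operatorname{co}}F$, then $\pi\in\overline{\operatorname{co}}(F\cap G)$.*

*Proof.* Otherwise there is a continuous linear $\ell$ with $\ell<\ell(\pi)$ on $F\cap G$. Since $\pi\in\overline{\operatorname{co}}F$, some $\pi'\in F$ has $\ell(\pi')\ge\ell(\pi)$. The segment from $\pi$ to $\pi'$ is connected and meets both $F$ and $G$, so it meets $F\cap G$. But $\ell\ge\ell(\pi)$ on the segment. ∎

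The second lemma holds a receiver at a cap $y$ whenever he is targeted, without ever letting him exceed it.

**Lemma 13.** *Let $\theta\sim\pi$, let $y\in I$ satisfy $\underline b_r(\pi)\le y$, and let $E$ be an event with $\Pr(\theta\in\cdot\,,E)\in K_r(y)$. There is a random message $(\beta,z)\in\Delta\Theta\times I$, drawn conditionally on $(\theta,\mathbf 1_E)$, such that $\beta$ is the posterior given the message,*

$$\underline b_r(\beta)\le z\le\min\{b_r(\beta),y\},$$

*and $z=y$ on $E$.*

*Proof.* Let $\sigma=\Pr(\theta\in\cdot\,,E)$ and $\sigma'=\pi-\sigma$. Let $\lambda$ be the largest number in $[0,1]$ with $\sigma+\lambda\sigma'\in K_r(y)$. Enlarge $E$ to an event $E'$ by adding an independent fraction $\lambda$ of its complement.

Suppose that $E'$ has positive probability, and let $\hat\pi$ be the belief conditional on it. Then $e_r(\hat\pi)\ge y$. Moreover, $\underline b_r(\hat\pi)\le y$. If $\lambda=1$, this holds because $\hat\pi=\pi$. If $\lambda<1$, it holds because the set $\{\underline b_r>y\}$ is open and contained in $K_r(y)$, so $\lambda$ could otherwise be increased.

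Apply Lemma 12 with $F=\{b_r\ge y\}$ and $G=\{\underline b_r\le y\}$. It shows that $\hat\pi$ is a barycenter of beliefs $\beta$ with $\underline b_r(\beta)\le y\le b_r(\beta)$. On $E'$, draw $\beta$ from the corresponding splitting signal and send $(\beta,y)$.

If $\lambda=1$, we are done. If $\lambda<1$, then $\sigma'\notin K_r(y)$, since $K_r(y)$ is a convex cone. So $\sigma'\ne0$, and its normalization $\check\pi$ has $b_r(\check\pi)<y$. Off $E'$, send $(\check\pi,b_r(\check\pi))$. The second coordinate reveals whether $E'$ occurred, so the announced beliefs are correct. ∎

**Rounding.** For $z\in I$, let $\lfloor z\rfloor$ and $\lceil z\rceil$ be the nearest elements of $A$ weakly below and above $z$. Define

$$X(z,\omega)=\begin{cases}\lceil z\rceil&\text{if }\ \omega(\lceil z\rceil-\lfloor z\rfloor)<z-\lfloor z\rfloor,\\ \lfloor z\rfloor&\text{otherwise.}\end{cases}$$

Then $X$ is nondecreasing in $z$, and $z_i\to z$ implies $X(z_i,\omega)\to X(z,\omega)$ for almost every $\omega$. Hence

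$$\tilde u(\mathbf z)=\int_0^1u_S(X(z_1,\omega),\dots,X(z_n,\omega))\,d\omega$$

is a continuous nondecreasing extension of $u_S$ to $I^n$. By Assumption 2, $X(z,\omega)\in\mathrm{BR}_r(\beta)$ whenever $\underline b_r(\beta)\le z\le b_r(\beta)$.

**Plans.** An *$s$-plan* is a joint distribution of $\theta$, a vector of caps $\mathbf c\in I^n$, and pairs $(\beta_r,z_r)\in\Delta\Theta\times I$ for $r\in R$, such that:

- (a) almost surely, $\tilde u(\mathbf z)=\tilde u(\mathbf c)=s$ and $\underline b_r(\beta_r)\le z_r\le\min\{b_r(\beta_r),c_r\}$ for all $r$;
- (b) for each $r$, $\beta_r$ is the conditional distribution of $\theta$ given $(\mathbf c,\beta_r,z_r)$.

Let $P_s$ be the set of marginals on $\Theta$ of $s$-plans.

**Lemma 14.** *The set $P_s$ is compact and convex. If $\pi_0\in P_s$, then $s$ is an equilibrium payoff. No public message is needed if the plan has a constant $\mathbf c$.*

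*Proof.* Condition (a) confines the support to a compact set. Condition (b) says that

$$\mathbb E\Big[\Big(g(\theta)-\int g\,d\beta_r\Big)\phi(\mathbf c,\beta_r,z_r)\Big]=0$$

for all continuous $g$ and $\phi$. These constraints are linear and closed. So the set of plans is compact and convex, and so is $P_s$.

Given a plan with marginal $\pi_0$, let the sender draw from it conditionally on $\theta$. She announces $\mathbf c$ publicly and $(\beta_r,z_r)$ privately. Let $a_r^0=\min_\pi\underline b_r(\pi)$. Call $\mathbf c$ valid if $\mathbf c\ge\mathbf a^0$ and $\tilde u(\mathbf c)=s$.

If $\mathbf c$ is valid and his private message satisfies the inequalities in (a), receiver $r$ believes $\beta_r$ and plays $X(z_r,\omega)$. Otherwise he adopts a fixed belief that minimizes $\underline b_r$ and plays $a^0_r$. These are best responses, and beliefs are consistent by (b).

The prescribed messages pay $s$. After a valid $\mathbf c$, any private messages pay at most $\tilde u(\mathbf c)=s$. Any other public message pays $u_S(\mathbf a^0)\le s$. ∎

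**Proof of Theorem 3.** The upper bounds were proved in Section A.2. The main step for the lower bounds is that

$$\underline w(\pi)\le s\le w(\pi)\ \Longrightarrow\ \text{there is an $s$-plan with marginal $\pi$ and constant }\mathbf c.\tag{5}$$

*Step 1: caps.* For $t\in I$, let $c_r^t=\max\{\underline b_r(\pi),\min\{h_r(\pi),t\}\}$. As $t$ crosses $I$, the value $\tilde u(\mathbf c^t)$ moves continuously from $\underline w(\pi)$ to $w(\pi)$. Fix $t$ with $\tilde u(\mathbf c^t)=s$, and write $\mathbf c=\mathbf c^t$.

For every $y\in I$, the coalition $C_y=\{r\mid c_r\ge y\}$ is $y$-attainable at $\pi$. If $y\le t$, it equals $\{r\mid h_r(\pi)\ge y\}$, and Lemma 1 applies. If $y>t$, it equals $\{r\mid\underline b_r(\pi)\ge y\}$, and all its members can be targeted surely.

*Step 2: targets.* For each value $y$ among $c_1,\dots,c_n$, draw a target $T_y$ that $y$-attains $C_y$, independently given $\theta$. Put $T=\{r\mid r\in T_{c_r}\}$.

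I claim that $T\cap C_y$ covers $C_y$ for each of these values. Argue by downward induction on $y$. A member of $T_y$ with $c_r=y$ belongs to $T\cap C_y$. A member with $c_r>y$ is covered by $T\cap C_{c_r}\subseteq T\cap C_y$, by the induction hypothesis. So $T\cap C_y$ covers $T_y$, which covers $C_y$. Transitivity proves the claim.

*Step 3: messages.* For each $r$, apply Lemma 13 with $y=c_r$ and $E=\{r\in T\}$. This yields pairs $(\beta_r,z_r)$ that satisfy (b) and the inequalities in (a), with $z_r=c_r$ for $r\in T$.

It remains to check that $\tilde u(\mathbf z)=\tilde u(\mathbf c)$. Fix $\omega$. Raise the actions of the receivers $r\notin T$ from $X(z_r,\omega)$ to $X(c_r,\omega)$, one at a time. When it is $r$'s turn, every $j\in T\cap C_{c_r}$ already plays $X(c_j,\omega)\ge X(c_r,\omega)$. These receivers cover $r$, so by (2) the sender's utility does not change. This proves (5). With Lemma 14, it also proves the claim about private messages.

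*Step 4: the public message.* Let $\underline w(\pi_0)\le s\le\operatorname{env}_qw(\pi_0)$. The function $w$ is upper semicontinuous, $\underline w$ is lower semicontinuous, and $\underline w\le w$. So Lemma 12 applies to $F=\{w\ge s\}$ and $G=\{\underline w\le s\}$, and gives $\pi_0\in\overline{\operatorname{co}}(F\cap G)$. By (5), $F\cap G\subseteq P_s$. By Lemma 14, $\pi_0\in P_s$ and $s$ is an equilibrium payoff. ∎

**Proof of Corollary 4.** The first formula combines Theorem 3 and Lemma 2. For top-$k$ preferences, $\gamma(C)=\min\{1,k/|C|\}$, so $\gamma_r=k/n$. Since $U$ is strictly increasing,

$$w=U\circ\operatorname{att}_{k/n}e=\operatorname{att}_{k/n}\operatorname{env}_qv_0.$$

Each upper level set of $w$ is the set of beliefs at which $R$ is attainable at some fixed level. That set is closed and convex by the proof of Lemma 1. Hence $\operatorname{env}_qw=w$. ∎

**Proof of Corollary 5.** If $|C|<k$, the only subset of $C$ that covers it is $C$ itself. Such coalitions contribute $e_r$ to $h_r$. If $|C|\ge k$, a subset covers $C$ exactly when it has at least $k$ members, and then it covers $R$. Such coalitions contribute the largest level at which $R$ is attainable.

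That level is $z_k$. Given a target for $R$, take $q_r(\theta)=\Pr(r\in T\mid\theta)$. Conversely, given the $q_r$, use systematic sampling. Lay half-open intervals of lengths $q_r(\theta)$ end to end, and target the receivers whose intervals meet $\xi+\mathbb Z$, with $\xi$ uniform on $[0,1)$. Each $r$ is targeted with probability $q_r(\theta)$, and there are always at least $k$ targets. ∎

### A.4. The role of the assumptions

**Proof of Theorem 6.** *The bound in part 1.* In an equilibrium with payoff $s$, almost surely some receiver has $v_0(\beta_r)\ge s$. So $q(\theta)=\frac1n\sum_r\Pr(v_0(\beta_r)\ge s\mid\theta)$ lies in $[1/n,1]$ almost surely. The normalization of $q\pi_0$ is an average of beliefs with $v_0\ge s$. This gives the bound.

*Sharpness.* Choose $1/n<q_0<q_1<1$ with $q_1/q_0>1/\gamma$. Let the states $0$ and $1$ be equally likely, and put

$$p_L=\frac{1-q_1}{2-q_0-q_1}<\frac12<p_H=\frac{q_1}{q_0+q_1}.$$

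The actions $0,\frac12,1$ give a receiver utilities $0$, $p_L-\theta$, and $\theta-p_H$. The best responses are $\{0,\frac12\}$ at $p_L$ and $\{0,1\}$ at $p_H$. Below $p_H$ we have $\operatorname{env}_qv_0=\frac12$. Attainable beliefs have odds of at most $1/\gamma<q_1/q_0$. So $\operatorname{att}_\gamma\operatorname{env}_qv_0(\pi_0)=\frac12$.

The sender uses the private messages $H,L_1,\dots,L_{n-1}$, in two kinds of profile. Either everyone gets $H$, or the $n$ messages are assigned to the receivers by a uniformly random bijection. She mixes so that each receiver gets $H$ with probability $q_\theta$ in state $\theta$. Then $H$ induces the belief $p_H$, and each $L_i$ induces $p_L$. Public messages are ignored, and unused private messages are read as $H$.

Let $\zeta=n/(2n-1)$. The sunspot generates three independent objects:

- a variable $\xi\in\{0,1\}$ with $\Pr(\xi=1)=\zeta$;
- a uniform $k$-subset $B$ of $R$;
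- a uniform $k$-subset $B'$ of $\{1,\dots,n-1\}$.

After $H$, receiver $r$ plays $1$ if $\xi=1$ and $r\in B$, and plays $0$ otherwise. After $L_i$, he plays $\frac12$ if $\xi=1$ or $i\in B'$, and plays $0$ otherwise. These are best responses.

For every number $t$,

$$u_S(\mathbf a)\le t+\frac1k\sum_r\max\{a_r-t,0\}.\tag{6}$$

Equality holds if at most $k$ actions exceed $t$ and at least $k$ are $t$ or more. Take $t=\xi/2$. The expectation of $\max\{a_r-t,0\}$ is $\zeta k/(2n)$ after $H$, and $(1-\zeta)k/(2(n-1))$ after $L_i$. These are equal. So every message profile pays at most $\zeta/2+\zeta/2=\zeta$.

Both kinds of equilibrium profile give equality in (6) for every sunspot. If everyone gets $H$, exactly $k$ actions equal $1$ when $\xi=1$, and all equal $0$ when $\xi=0$. In the other kind, when $\xi=1$, at least $n-1\ge k$ actions equal $\frac12$ and at most one is higher. When $\xi=0$, exactly $k$ actions are positive. So this is an equilibrium, and it pays $\zeta>\frac12$.

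*Part 2.* Let $\Theta=\{0,1,2\}$, $x=\frac12+\frac1{4n}$, and $A=\{0,\frac12,x,1\}$. These four actions give a receiver utilities

$$0,\qquad\mathbf 1_{\theta=0}-\tfrac34,\qquad\mathbf 1_{\theta=2}-\tfrac12,\qquad\mathbf 1_{\theta=1}-\tfrac12.$$

Call a belief *high* if it puts probability at least $\frac12$ on state $1$, or at least $\frac12$ on state $2$. Actions above $\frac12$ are optimal only at high beliefs. A high belief puts at most $\frac12$ on state $0$, with equality only at $\pi^1=(\frac12,\frac12,0)$ and $\pi^2=(\frac12,0,\frac12)$. The best responses are $\{0,1\}$ at $\pi^1$, $\{0,x\}$ at $\pi^2$, and $\{\frac12\}$ when state $0$ is certain.

Consider the priors $(n,1,0)/(n+1)$ and $(n,0,1)/(n+1)$. Let the sender target one random receiver in state $0$, and everyone otherwise. Targets believe $\pi^1$ and $\pi^2$, respectively, and take their highest best response. These are equilibria, paying $1$ and $x$.

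Let $\pi_0$ be the midpoint of the two priors. The belief $(\pi^1+\pi^2)/2$ is attainable from $\pi_0$ with $q=(1/n,1,1)$. So $\operatorname{att}_{1/n}\operatorname{env}_qv_0(\pi_0)\ge x$. Both claims follow once I show that $v^*\le\frac12$ at $\pi_0$.

Suppose that an equilibrium pays $s>\frac12$. Let $N$ be the number of receivers with high beliefs, so that $N\ge1$ almost surely. By Bayes' rule,

$$0\le\sum_r\mathbb E\big[\mathbf 1_{\beta_r\text{ high}}(1-2\beta_r(0))\big]=\mathbb E[N\mathbf 1_{\theta\ne0}]-\mathbb E[N\mathbf 1_{\theta=0}]\le\frac n{n+1}-\frac n{n+1}=0.$$

So, almost surely, $N=1$ in state $0$, $N=n$ in the other states, and every high belief is $\pi^1$ or $\pi^2$. A receiver whose belief is not high knows that the state is $0$, and plays $\frac12$.

In state $2$ everyone believes $\pi^2$, so $s\le x$. Now consider a message that induces $\pi^1$ and leads to action $1$ with probability $y$. When it is sent in state $0$, the sender gets $(1+y)/2=s\le x$, so $y\le1/(2n)$. Thus messages that induce $\pi^1$ and have $y>1/(2n)$ have probability zero in state $0$. Since $\pi^1$ puts equal weight on states $0$ and $1$, they also have probability zero in state $1$.

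In state $1$ everyone believes $\pi^1$. The sender therefore gets at most $n\cdot\frac1{2n}=\frac12$, a contradiction. ∎

**Proof of Proposition 7.** Let $\Theta=\{0,1,2\}$ and $u_r=-(a_r-g(\theta))^2$, with $g=(-3,5,\frac18)$. A receiver plays the point of $[0,1]$ nearest to his expectation of $g$.

At the prior $(\frac23,\frac13,0)$, the sender can target one random receiver in state $0$ and both in state $1$. Targets play $1$, so $v^*=1$. At the prior $(0,0,1)$, $v^*=\frac14$. I show that $v^*=0$ at the midpoint $(\frac13,\frac16,\frac12)$.

Best responses satisfy $a_r(\mathbb E[g\mid m_r]-a_r)\ge0$. Hence $\mathbb E\sum_ra_r(g(\theta)-a_r)\ge0$. If the payoff is $1$, then $a_1+a_2\ge1$ almost surely. The sum is then at most $-\frac72$, $8$, and $-\frac38$ in the three states. Its expectation is at most $-\frac1{48}$, a contradiction.

Suppose instead that the payoff is $s\in(0,1)$, and condition on $m_0$. Let $c_r$ be the supremum of $r$'s action over private messages. Then $c_1+c_2=s$, and $a_r=c_r$ almost surely. So one receiver almost surely takes a positive action, which implies $\mathbb E[g\mid m_0]>0$. This holds for almost every $m_0$, but $\mathbb E[g]=-\frac5{48}$. ∎

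### A.5. Extensions

Lemmas 1 and 2 use only that covering is upward closed and transitive. Section A.3 also uses monotonicity of $u_S$, Assumption 2, and the implication from right to left in (2). It never uses the other implication.

**Proof of Proposition 8.** Covering by winning coalitions is transitive and satisfies the required implication. We have $h_r(\pi_0)\ge z$ for all $r$, so Section A.3 gives $v^*\ge w(\pi_0)\ge U(z)$.

Conversely, take an equilibrium with payoff $s$, and let $y=\min\{a\in A\mid U(a)\ge s\}$. The set $T=\{r\mid b_r(\beta_r)\ge y\}$ is almost surely winning, since otherwise the payoff would be below $s$. By (4), $R$ is $y$-attainable at $\pi_0$. So $s\le U(y)\le U(z)$. The last claim follows from Lemma 2. ∎

**Proof of Proposition 9.** Use the top-$k$ covering relation. It satisfies the required implication, so $v^*\ge w(\pi_0)$. As in Corollary 4, $w=\operatorname{att}_{k/n}\operatorname{env}_qv_0$, and this function is quasiconcave.

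Suppose that (3) holds, and consider a private equilibrium at $\pi$ with payoff $s$. Actions do not depend on $\omega$. Let $c_r$ be the supremum of $r$'s action over messages. Then $s=u_S(\mathbf c)$, and almost surely $a_{[k_i]}=c_{[k_i]}$ for every $i$.

Put $z=c_{[k_1]}$ and $C=\{r\mid c_r\ge z\}$, and choose $j$ with $k_j\le|C|<k_{j+1}$. Then $c_{[k_j]}=z$, so almost surely at least $k_j$ members of $C$ play $z$ or more. By (3),

$$q(\theta)=\frac1{|C|}\sum_{r\in C}\Pr(a_r\ge z\mid\theta)\ge\frac kn.$$

By (4), $q\pi\in K(z)$. Hence $s\le U(z)\le w(\pi)$. Conditioning on the public message, as in Section A.2, gives (1).

Suppose that (3) fails at $j$. Let the states $0$ and $1$ be equally likely. Put $\bar p=n/(n+k)$ and $u_r=-(a_r-\theta+\bar p)^2$, so that $b(p)=\max\{p-\bar p,0\}$. The highest attainable belief is $\bar p$, so the right side of (1) is $U(0)$.

Let only $N=k_{j+1}-1$ receivers listen, while the rest play $0$. The sender targets all $N$ in state $1$, and a random $k_j$ of them in state $0$. Targets believe $N/(N+k_j)>\bar p$ and play some $z>0$. Everyone else plays $0$. In both states, the ranks $k_1,\dots,k_j$ hold the action $z$ and the ranks $k_{j+1},\dots,k_J$ hold $0$. With unused messages read as "not a target", no deviation does better. This equilibrium pays more than $U(0)$. ∎

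**Proof of Proposition 10.** After almost every $(m_0,\omega)$, play is a private equilibrium at $\pi^{m_0}$ with nonrandom actions. Lemma 11 used Assumption 2 only to ensure that a $y$-high message never leads below $y$, which is now automatic. Averaging over $\omega$, the equilibrium payoff is at most $w(\pi^{m_0})$ for almost every $m_0$. Since $w=\operatorname{att}_{k/n}\operatorname{env}_qv_0$ is quasiconcave and upper semicontinuous, $v^*\le w(\pi_0)$.

For the converse, let $z=\operatorname{att}_{k/n}e(\pi_0)$. Among the measures $\sigma\in K(z)$ with $\frac kn\pi_0\le\sigma\le\pi_0$, take one of maximal mass. Write $\sigma=q\pi_0$, and let $\hat\pi$ be its normalization. Then $\underline b(\hat\pi)\le z$. If $\sigma=\pi_0$, this holds because $z\ge b(\pi_0)$. Otherwise it follows from maximality, since $\{\underline b>z\}$ is open.

By Lemma 12, $\hat\pi$ is a barycenter of beliefs $\beta$ with $\underline b(\beta)\le z\le b(\beta)$. Let the public message $\beta$ be drawn from the corresponding splitting signal. Independently given $\theta$, draw a target $T$ with $|T|\ge k$ and $\Pr(r\in T\mid\theta)=q(\theta)$, as in Lemma 2. A receiver who hears $\beta$ and learns that he is a target believes $\beta$. Let $\check\beta$ be the belief of a non-target, and let $\pi^\beta$ be the belief given $\beta$ alone.

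For almost every $\beta$ after which non-targets have positive probability, both $b(\check\beta)<z$ and $b(\pi^\beta)<z$. Otherwise, targeting everyone after the offending messages would give, by (4), a measure in $K(z)$ of larger mass than $\sigma$. After the remaining messages, $\pi^\beta=\beta$. In either case, $\underline b(\pi^\beta)\le z$.

So there are two continuation equilibria after $\beta$. In the first, private messages are ignored and everyone plays $\underline b(\pi^\beta)$, which pays at most $U(z)$. In the second, each receiver is told whether he is a target and plays his highest best response, which pays $U(b(\beta))\ge U(z)$. Let the sunspot select between them so that the expected payoff is exactly $U(z)$. Read unused private messages as "target", and unused public messages as a fixed used one. The result is an equilibrium with payoff $U(z)=w(\pi_0)$. ∎
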